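\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\exref}[1]{Example~\ref{#1}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\map{\mathrm{map}}
\def\Baut{\mathrm{B\,aut}}
\def\aut{\mathrm{aut}}
\def\Ext{\mathrm{Ext}}
\def\ad{\mathrm{ad}}

\begin{document}

\title{Gottlieb Triviality over Subrings of the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupton and Smith proved that a fibration $X\to E\to B$ of simply connected complexes with finite fibre is rationally Gottlieb trivial exactly when its classifying map vanishes on rational homotopy groups. We prove this equivalence over any subring $R$ of $\Q$, the integers included, provided that $\Sigma^2X$ or $\Sigma\Omega B$ is $R$-locally a wedge of spheres. The condition on the fibre is optimal: if a simply connected finite complex $A$ violates it, then the equivalence fails for a fibration with fibre $A\times Z$, where $\Sigma Z$ is a wedge of spheres. We find the corresponding threshold for each implication separately. Both fail at every prime for fibrations of finite complexes. For arbitrary fibres we obtain an integral equivalence by introducing coefficients.
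\end{abstract}

\maketitle

\section{Introduction.}

For a based map $f\colon X\to Y$, let $\map(X,Y;f)$ be the component of $f$ in the space of free maps, and let $\omega\colon\map(X,Y;f)\to Y$ be evaluation at the basepoint. The image of $\omega_\sharp$ in $\pi_n(Y)$ is the \emph{evaluation subgroup} $G_n(Y,X;f)$. Its elements are the classes $\alpha$ for which $(\alpha\mid f)$ extends from $S^n\vee X$ to $S^n\times X$. Taking $f=1_X$ gives the \emph{Gottlieb group} $G_n(X)$ of \cite{Got}.

Consider a fibration $\xi\colon X\stackrel{j}{\to}E\stackrel{p}{\to}B$ of simply connected spaces, classified by $h\colon B\to\Baut_1(X)$. In each degree $n\geq2$ it gives a complex
\begin{equation}\label{eq:G}
0\longrightarrow G_n(X)\stackrel{j_\sharp}{\longrightarrow}G_n(E,X;j)
\stackrel{p_\sharp}{\longrightarrow}\pi_n(B)\longrightarrow0 .
\end{equation}
Following Lupton and Smith \cite{L-S}, we call its homology at the middle term the \emph{Gottlieb homology} $GH_n(\xi)$, and we call $\xi$ \emph{Gottlieb trivial} if (\ref{eq:G}) is always exact. Given a subring $R\subseteq\Q$, we compare three conditions:
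\begin{itemize}
\item[(i)] $h_\sharp\otimes R\colon\pi_n(B)\otimes R\to\pi_n(\Baut_1(X))\otimes R$ is zero for all $n\geq2$;
\item[(ii)] the complex (\ref{eq:G}), tensored with $R$, is exact for all $n\geq2$;
\item[(iii)] $p_\sharp\otimes R\colon G_n(E,X;j)\otimes R\to\pi_n(B)\otimes R$ is onto for all $n\geq2$.
\end{itemize}
Plainly (ii) implies (iii), and (i) implies (iii) by \cite[Th.2.3]{L-S}. The main theorem of that paper, \cite[Th.4.2]{L-S}, says that the three conditions are equivalent when $R=\Q$, the spaces have finite type and $X$ is finite. Its proof uses derivations of Sullivan models. For $R=\Z$, the implication (i)~$\Rightarrow$~(ii) is proved there when $X$ is a sphere \cite[Th.2.5]{L-S}. Our aim is to find out how far the equivalence extends over $\Z$ and its localizations.

In \secref{sec:coefficients} we prove an integral form of the equivalence for \emph{every} fibre, finite or not, in which the test spaces $S^n$ are enlarged to the spaces $\Sigma^nX^{\wedge k}$ (\corref{cor:all}). The argument uses no algebraic models. It also shows that, for finite $X$ and any $R$, conditions (i)--(iii) themselves are equivalent whenever $\Sigma^2X$ or $\Sigma\Omega B$ is $R$-locally a wedge of spheres (\thmref{thm:main}). This hypothesis is automatic for $R=\Q$. It holds over $\Z$ if the fibre or the base is a product of spheres, and it holds for any finite fibre after inverting an explicit finite set of primes (\corref{cor:primes}).

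The rest of the paper shows that the hypothesis on the fibre is the right one. In \secref{sec:transfer} we start from a finite double suspension that is not a wedge of spheres, and construct an essential map out of it that is zero on all homotopy groups. In \secref{sec:two} we turn this map into two fibrations. The first is Gottlieb trivial although $h_\sharp\neq0$. The second has $h_\sharp=0$ but is not Gottlieb trivial. The outcome, in \secref{sec:local}, settles all the remaining implications. Fix a simply connected finite complex $A$, and consider the finite fibres $X$ such that $\Sigma X\simeq\Sigma(A\times Z)$ for some $Z$ with $\Sigma Z$ a wedge of spheres. Each of (ii)~$\Rightarrow$~(i) and (iii)~$\Rightarrow$~(i) holds for all these fibres \emph{if and only if} $\Sigma^2A$ is $R$-locally a wedge of spheres. Each of (i)~$\Rightarrow$~(ii) and (iii)~$\Rightarrow$~(ii) holds for all of them \emph{if and only if} $\Sigma^3A$ is (\thmref{thm:sharp}). In particular, $\Q$ is the only subring over which the theorem of Lupton and Smith holds for all finite fibres.

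We also obtain bounds in terms of dimension alone. At a prime $\ell$, the equivalence holds for fibres with torsion-free homology of dimension at most $2\ell-1$, and it fails for such a fibre of dimension $2\ell+4$ (\exref{ex:dim}). We do not decide the four dimensions in between.

\begin{remark}
The complex (\ref{eq:G}) is part of the $G$-sequence of Lee and Woo \cite{L-W}, and Gottlieb groups with coefficients go back to Varadarajan \cite{Var}. Splitting a space by means of an evaluation subgroup, as in \thmref{thm:split}, is an idea of Gottlieb \cite{Got2} and Oprea \cite{Op}; see also \cite[Ex.2.6]{L-S}, and the rational splittings of Yamaguchi \cite{Yam}. \thmref{thm:KP} is a form of the Kahn--Priddy theorem \cite{K-P}. We prove it by the power construction of Segal \cite{Seg}; related treatments are \cite{CCMT,Crabb,L-R}. We claim no novelty for that method, and give the details because we need a single finite complex, and a single number of suspensions, that work in all degrees.
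\end{remark}

\section{The Gottlieb Sequence with Coefficients}\label{sec:coefficients}

We work with compactly generated spaces. Apart from function spaces, they are well-pointed and of CW homotopy type, and a \emph{finite complex} is a space of the homotopy type of one. Fibrations are Hurewicz fibrations, and \emph{trivial} means fibre-homotopically trivial. In $\xi\colon X\to E\to B$ we always take $X=p^{-1}(*)$ and assume that all three spaces are simply connected.

Let $f\colon K\to B$ be a based map with $K$ simply connected. By the classification of fibrations \cite{May}, $f^*\xi$ is trivial if and only if $hf\simeq*$. In that case a trivialization may be adjusted over the basepoint to give
\begin{equation}\label{eq:triv}
\tau\colon K\times X\to E,\qquad p\tau(k,x)=f(k),\qquad \tau(*,x)=j(x).
\end{equation}
We begin with a criterion for triviality that permits the projection to depend on the fibre coordinate.

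\begin{theorem}\label{thm:split}
Let $w\colon W\to B$ be a based map with $W$ simply connected. Suppose that $F\colon W\times X\to E$ restricts to $j$ on $*\times X$ and satisfies $pF=wr$, where $r\colon W\times X\to W$ has $r(*\times X)=*$ and $r|_{W\times*}\simeq1_W$. Then $w^*\xi$ is trivial.

In particular, if $B=S^n$ and $p_\sharp G_n(E,X;j)$ contains the identity class, then $\xi$ is trivial.
\end{theorem}

\begin{proof}
The map $(r,F)\colon W\times X\to w^*E$ is the fibre inclusion on $*\times X$ and a homotopy section on $W\times*$. It is therefore an isomorphism on homotopy groups, and so a homotopy equivalence. Compose a homotopy inverse with the projection to $X$, obtaining $\rho\colon w^*E\to X$. On the fibre, $\rho$ is homotopic to the identity. Together with the projection to $W$, it gives a map $w^*E\to W\times X$ over $W$, which is a fibre-homotopy equivalence by Dold's theorem \cite{Dold}. For the last assertion take $w=1$ and $r=pF$.
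\end{proof}

Now let $K$ be a simply connected suspension. Write $G(K;E,X;j)$ for the image of the homomorphism $\omega_*\colon[K,\map(X,E;j)]\to[K,E]$, and put $G(K;X)=G(K;X,X;1)$. We have a sequence of groups
\begin{equation}\label{eq:GK}
0\longrightarrow G(K;X)\stackrel{j_*}{\longrightarrow}G(K;E,X;j)
\stackrel{p_*}{\longrightarrow}[K,B]\longrightarrow0,
\end{equation}
which is (\ref{eq:G}) when $K=S^n$. The first two parts of the next result are \cite[Th.2.3, Th.2.4]{L-S} with coefficients.

\begin{theorem}\label{thm:three}
Let $K$ be a simply connected suspension.
\begin{itemize}
\item[(a)] If $f\in[K,B]$ and $hf\simeq*$, then $f\in p_*G(K;E,X;j)$.
\item[(b)] If $h_*$ vanishes on $[\Sigma K,B]$, then $j_*\colon[K,X]\to[K,E]$ is injective.
\item[(c)] If $h_*$ vanishes on $[K\wedge X,B]$, then {\em(\ref{eq:GK})} is exact at the middle term.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), restrict the map (\ref{eq:triv}) to $K\times*$. Applying (a) to $\Sigma K$ shows that $[\Sigma K,E]\to[\Sigma K,B]$ is onto, which gives (b).

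For (c), we use the fibration $\map(X,E)\to\map(X,B)$, whose fibre over the constant map is $\map(X,X)$. Let $a\in[K,\map(X,E;j)]$ satisfy $p_*\omega_*a=0$. The image of $a$ in $[K,\map(X,B;0)]$ has trivial evaluation, so it is represented by $(k,x)\mapsto f(k\wedge x)$ for some $f\colon K\wedge X\to B$. Since $hf\simeq*$, we have a map $\tau\colon(K\wedge X)\times X\to E$ over $f$ as in (\ref{eq:triv}). The formula
$$(k,x)\longmapsto\tau(k\wedge x,\,x)$$
defines $a_0\in[K,\map(X,E;j)]$ with $\omega_*a_0=0$ and with the same image as $a$ in $[K,\map(X,B;0)]$. Thus $aa_0^{-1}$ comes from $[K,\map(X,X;1)]$, and $\omega_*a=\omega_*(aa_0^{-1})$ lies in $j_*G(K;X)$.
\end{proof}

\begin{theorem}\label{thm:coeff}
Let $\cC$ be a set of simply connected suspensions, closed under suspension up to homotopy equivalence. Suppose that for each $K\in\cC$, every map $K\wedge X\to B$ factors up to homotopy through a wedge of members of $\cC$. The following are equivalent:
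\begin{itemize}
\item[(a)] $h_*$ vanishes on $[K,B]$ for all $K\in\cC$;
\item[(b)] the sequence {\em(\ref{eq:GK})} is exact for all $K\in\cC$;
\item[(c)] $p_*\colon G(K;E,X;j)\to[K,B]$ is onto for all $K\in\cC$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) holds, then $h_*$ vanishes also on $[\Sigma K,B]$ and $[K\wedge X,B]$, so (b) follows from \thmref{thm:three}. Clearly (b) implies (c).

Assume (c). Let $W$ be the wedge containing one copy of $K$ for each $K\in\cC$ and each element of $[K,B]$. Lift these elements to $\map(X,E;j)$ and assemble the lifts. We obtain $F\colon W\times X\to E$, equal to $j$ on $*\times X$. Put $w=pF|_{W\times*}$. By construction, every map to $B$ from a wedge of members of $\cC$ factors through $w$ up to homotopy.

Since $pF$ is constant on $*\times X$, it defines a map $W\wedge X_+\to B$. Since $W$ is a suspension, $W\wedge X_+\simeq W\vee(W\wedge X)$, the first summand being $W\times*$. On that summand our map is $w$. On the second summand it factors through $w$, by the hypothesis on $\cC$. Hence $pF\simeq wr$ relative to $*\times X$, with $r$ as in \thmref{thm:split}. Lift this homotopy relative to $*\times X$, so as to arrange $pF=wr$. \thmref{thm:split} gives $hw\simeq*$, and (a) follows.
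\end{proof}

Write $X^{\wedge k}$ for the $k$-fold smash power, with $X^{\wedge0}=S^0$. The spaces $\Sigma^nX^{\wedge k}$ are closed under smashing with $X$, so we obtain:

\begin{corollary}\label{cor:all}
For every fibration $\xi$ of simply connected spaces, the three conditions of \thmref{thm:coeff} are equivalent for $\cC=\{\Sigma^nX^{\wedge k}\mid n\geq2,\ k\geq0\}$. \qed
\end{corollary}

\section{The Transfer and Maps Trivial on Homotopy Groups}\label{sec:transfer}

Fix a prime $\ell$. We first show that, after a fixed number of suspensions, finitely many cells suffice to kill all the higher homotopy of a sphere while retaining its fundamental class mod $\ell$.

\begin{theorem}\label{thm:KP}
For each $N\geq2$ there are an integer $m\geq5$ and a finite complex
$$T=S^{N+m}\cup_\ell e^{N+m+1}\cup(\text{cells of dimension at least }N+m+2)$$
such that the inclusion $\kappa\colon S^{N+m}\to T$ satisfies $\kappa\circ\Sigma^m\theta=0$ for every $i>N$ and every $\theta\in\pi_i(S^N)$.
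\end{theorem}

\begin{proof}
Let $\Gamma$ be cyclic of order $\ell$ and let $U$ be its reduced real regular representation. Put $V=U^N$ and $v=\dim V\geq2$. The unit sphere $Q$ of $V$ is connected and $\Gamma$ acts freely on it. Let $\pi\colon Q\to L$ be the quotient map. Collapsing the fixed set $S^0=\{0,\infty\}$ of the one-point compactification $S^V$ gives an equivariant map $\delta\colon S^V\to S^1\wedge Q_+$.

We begin by constructing $T$. Embed $L$ smoothly in some $\R^{k-v}$, with $k\geq2v+1$, and let $\nu$ be its normal bundle in $\R^k=\R^{k-v}\times V$. The map $x\mapsto(\pi x,x)$ embeds $Q$ in $\nu$, fibrewise over $L$. In each fibre of $\nu$, collapse onto small disjoint balls about the $\ell$ points of $Q$. For every vector bundle $\zeta$ over $L$ this induces a map of Thom spaces, the transfer
$$t_\zeta\colon L^{\nu\oplus\zeta}\longrightarrow Q^{\pi^*(\nu\oplus\zeta)}.$$
Let $a\colon S^k\to L^\nu$ be the Pontryagin--Thom collapse. Then $t_0a$ is the collapse onto a tubular neighbourhood of an embedding $Q\subset\R^k$. As $k\geq2v+1$, that embedding is ambient isotopic to the standard one, $Q\subset V\subset\R^k$. We may therefore fix a trivialization of $\pi^*\nu$ under which
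\begin{equation}\label{eq:PT}
t_0a\simeq\Sigma^{k-v}\delta\colon S^k\longrightarrow S^{k-v+1}\wedge Q_+ .
\end{equation}
Now take $\zeta=Q\times_\Gamma V$, so that $\pi^*\zeta=Q\times V$, and put $m=k+1$. This is the rank of $\nu\oplus\zeta$. Define
$$\lambda\colon D=S^N\wedge L^{\nu\oplus\zeta}\xrightarrow{\ 1\wedge t_\zeta\ }
S^N\wedge Q^{\pi^*(\nu\oplus\zeta)}=S^{N+m}\wedge Q_+\longrightarrow S^{N+m},$$
where the last map is the projection. A cell structure on $L$ with one vertex gives $D$ one cell of dimension $N+m$, all its other cells being higher. Since $\zeta\cong TL\oplus\R$, the bundle $\nu\oplus\zeta$ is orientable. Since $Q$ is connected, the $\ell$ points of a fibre of $\pi$ then contribute the same sign to the degree of $\lambda$ on the bottom cell. That degree is thus $\pm\ell$. Let $T$ be the mapping cone of $\lambda$. It remains to factor $\Sigma^m\theta$ through $\lambda$.

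The smash power $\theta^{\wedge\ell}$ is an equivariant map $S^i\wedge S^{U^i}\to S^N\wedge S^V$ which is $\theta$ on fixed points. Restricting it along $V=U^N\subset U^i$ gives
$$P\theta\colon S^i\wedge S^V\longrightarrow S^N\wedge S^V.$$
Non-equivariantly $P\theta$ is null-homotopic, because it factors through $S^{i+v}\to S^{i\ell}$ and $i+v<i\ell$. The equivariant maps $\theta\wedge1$ and $P\theta$ agree on $S^i\wedge S^0$. Their difference, formed using a coordinate of $S^i$, is therefore equivariantly homotopic to $f\circ(1\wedge\delta)$ for some equivariant map $f\colon S^{i+1}\wedge Q_+\to S^N\wedge S^V$. Forgetting the action, we have
\begin{equation}\label{eq:f}
f\circ(1\wedge\delta)\simeq\theta\wedge1 .
\end{equation}

View $f$ as a family of based maps $S^{i+1}\to S^N\wedge S^V$ indexed by $Q$. By equivariance, it descends to a family $S^{i+1}\to S^N\wedge S^{\zeta_b}$ indexed by $b\in L$. Smashing these two families fibrewise with the identities of $\pi^*\nu$ and $\nu$ gives
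$$\tilde f\colon S^{i+1}\wedge Q^{\pi^*\nu}\to S^N\wedge Q^{\pi^*(\nu\oplus\zeta)}
\qquad\text{and}\qquad
\bar f\colon S^{i+1}\wedge L^\nu\to D .$$
The transfer acts only on the $\nu$-coordinate of each fibre, so $(1\wedge t_\zeta)\bar f=\tilde f(1\wedge t_0)$. In our trivializations, $\tilde f$ followed by the projection to $S^{N+m}$ is $\Sigma^{k-v+1}f$. By (\ref{eq:PT}) and (\ref{eq:f}),
$$\lambda\circ\bar f\circ(1\wedge a)\simeq\pm\Sigma^{k-v+1}\big(f\circ(1\wedge\delta)\big)\simeq\pm\Sigma^m\theta,$$
the signs arising from permutations of sphere coordinates.
\end{proof}

Next we replace $T$ by a complex whose suspension splits. Call $w\in\pi_s(Y)$ \emph{detected} if its adjoint $S^{s-1}\to\Omega Y$ is non-zero in reduced mod $\ell$ homology.

\begin{theorem}\label{thm:gamma}
For each $N\geq2$ there are an integer $M\geq5$, a simply connected finite complex $Y$ with $\Sigma Y$ a wedge of spheres, and a map $\gamma\colon S^N\to\Omega^MY$ with adjoint $\hat\gamma\colon S^M\wedge S^N\to Y$, such that:
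\begin{itemize}
\item[(a)] $\ell\gamma=0$, and $\gamma\circ\theta=0$ for all $\theta\in\pi_i(S^N)$ with $i>N$;
\item[(b)] $\hat\gamma$ is detected;
\item[(c)] $\Sigma\hat\gamma=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Filter the complex $T$ of \thmref{thm:KP} by subcomplexes $T_i$, adding one cell at a time to $T_0=S^{N+m}$. By induction we construct $b\geq1$, a $2$-connected finite complex $Y$ with $\Sigma Y$ a wedge of spheres, and a map $u\colon\Sigma^bT_i\to Y$ whose restriction $w$ to the bottom sphere is detected. For $i=0$ take $b=1$ and $u$ the identity of $\Sigma T_0$.

Given these data, put $Y'=Y\vee S^3$ and form the generalized Whitehead product \cite{Ark}
$$u'=[u,\iota_3]\colon\Sigma^{b+2}T_i\longrightarrow Y'.$$
Then $\Sigma u'\simeq*$, and $u'$ restricts to $w'=\pm[w,\iota_3]$ on the bottom sphere. The algebra $H_*(\Omega Y';\F_\ell)$ is the free product of $H_*(\Omega Y;\F_\ell)$ and $H_*(\Omega S^3;\F_\ell)$ \cite{Ber}. The class in it determined by $w'$ is, up to sign, the graded commutator of non-zero elements of positive degree from the two factors. So $w'$ is detected.

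Let $\beta$ be the attaching map of the next cell of $T$, and obtain $Y''$ from $Y'$ by attaching a cell along $u'\circ\Sigma^{b+2}\beta$. Then $u'$ extends to $\Sigma^{b+2}T_{i+1}\to Y''$. The attaching map has trivial suspension, so $\Sigma Y''$ is a wedge of spheres. To see that $w'\in\pi_s(Y')$ is still detected in $Y''$, it suffices that the boundary map
$$H_s(\Omega Y'',\Omega Y';\F_\ell)\longrightarrow H_{s-1}(\Omega Y';\F_\ell)$$
be zero. If the new cell has dimension at least $s+2$, the source vanishes. Otherwise the cell has dimension $s+1$ and is attached by $\pm\ell w'$. By the relative Hurewicz theorem, the source is then generated by a class whose boundary is $\ell$ times the class of $w'$, which is zero. This completes the induction.

Once $T_i=T$, take one further Whitehead product with $\iota_3$. We obtain $u\colon\Sigma^bT\to Y$ as above with, in addition, $\Sigma u\simeq*$. Put $M=m+b$ and $\hat\gamma=u\circ\Sigma^b\kappa$. Then (b) and (c) hold, and (a) follows from \thmref{thm:KP}.
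\end{proof}

By Whitehead's theorem, a simply connected finite complex $C$ is $R$-locally a wedge of spheres if and only if every $\widetilde H_i(C;R)$ is free and generated by spherical classes. This can be tested one prime at a time.

\begin{theorem}\label{thm:ghost}
Let $C$ be a simply connected finite double suspension that is not $\ell$-locally a wedge of spheres. Then there is a map $q\colon C\to S^N$, non-zero on $H_N(-;\F_\ell)$, with the following property. For $\gamma$ as in \thmref{thm:gamma}, the composite $g=\gamma q\colon C\to\Omega^MY$ is essential, satisfies $\ell g=0$, and is zero on all homotopy groups.
\end{theorem}

\begin{proof}
We first find $q$, non-zero on $H_N(-;\F_\ell)$, with $q_\sharp\pi_N(C)\subseteq\ell\,\pi_N(S^N)$. Work $\ell$-locally. Let $s$ be the largest degree in which $H_s(C)$ fails to be free and generated by spherical classes. Choose a map to $C$ from a wedge of spheres of dimensions greater than $s$ that is a homology isomorphism above degree $s$, and let $C'$ be its cofibre. Then $H_i(C')=H_i(C)$ for $i\leq s$, and $H_i(C')=0$ for $i>s$.

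If $H_s(C)$ has torsion, put $N=s+1$ and choose a class $z$ in $H^N(C';\Z_{(\ell)})=\Ext(H_s(C),\Z_{(\ell)})$ that is not divisible by $\ell$. This $\Ext$ group is a direct summand of $H^N(C;\Z_{(\ell)})$, so the image of $z$ in $H^N(C;\F_\ell)$ is non-zero. Being torsion, $z$ vanishes on spherical classes. If instead $H_s(C)$ is free, put $N=s$. By Nakayama's lemma there is a surjection $H_s(C)\to\Z_{(\ell)}$ whose values on spherical classes are divisible by $\ell$. Let $z\in H^N(C';\Z_{(\ell)})$ be the corresponding class.

In both cases the cohomology of $C'$ vanishes above degree $N$, for all $\ell$-local coefficients. By obstruction theory, $z$ is induced by a map $C'\to S^N_{(\ell)}$. Restrict this map to $C$. Since $[C,S^N_{(\ell)}]=[C,S^N]\otimes\Z_{(\ell)}$, some multiple prime to $\ell$ comes from an integral map $q$. This map has the two properties required.

Now \thmref{thm:gamma}(a) shows that $\ell g=(\ell\gamma)q=0$ and that $g_\sharp=0$. By \thmref{thm:gamma}(b), the adjoint $\Sigma^{M-1}C\to S^{M+N-1}\to\Omega Y$ of $g$ is non-zero in reduced mod $\ell$ homology. So $g$ is essential.
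\end{proof}

\section{Two Fibrations from One Construction}\label{sec:two}

Let $Y$ be a simply connected finite complex, let $M\geq1$, and put $Z=Y\vee S^{M+1}$. Suppose given a simply connected finite complex $K$ and a based map $\phi\colon K\to\Omega^MY$, with adjoint $\hat\phi\colon K\times S^M\to Y$. Define
$$E_\phi=(K\times Y)\cup(K\times D^{M+1}),$$
gluing $(k,s)\in K\times S^M$ to $(k,\hat\phi(k,s))$. This is a finite complex. The projection $E_\phi\to K$ is a pushout of fibrations along a closed fibrewise cofibration, and hence a fibration \cite{Clapp}. Its fibre is $Z$, with inclusion $i\colon Z\to E_\phi$, and it has the section $K\times*$. The construction commutes with pull-backs. Homotopic maps $\phi$ therefore give fibre-homotopy equivalent fibrations, and a null-homotopic map gives a trivial one.

We will use two standard facts. First, the collapse map $K\times K'\to K\wedge K'$ pulls essential maps back to essential maps, since the connecting map $K\wedge K'\to\Sigma(K\vee K')$ of its cofibre sequence is null-homotopic. Second, suppose $F\colon S^n\times X\to E$ restricts on $*\times X$ to $j\circ e$, where $e$ is a self-equivalence of $X$. Then
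\begin{equation}\label{eq:adjust}
F|_{S^n\times*}\in G_n(E,X;j),
\end{equation}
as we see by composing $F$ with $1\times e^{-1}$ and using simple connectivity.

\begin{theorem}\label{thm:Ephi}
With this notation:
\begin{itemize}
\item[(a)] If $x\in\pi_k(Z)$ and $i_\sharp x\in G_k(E_\phi,Z;i)$, then $x\in G_k(Z)$.
\item[(b)] If $i|_Y\colon Y\to E_\phi$ has a left homotopy inverse, then $\phi\simeq*$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We must extend $(x\mid1_Z)$ over $S^k\times S^{M+1}$ and over $S^k\times Y$. Because of the section, $i_\sharp$ is injective. As $i_\sharp[x,\iota_{M+1}]=0$, we get $[x,\iota_{M+1}]=0$, which gives the first extension. For the second, choose $a\in\pi_k(\map(Y,E_\phi;i|_Y))$ with $\omega_\sharp a=i_\sharp x$. Its image $b\in\pi_k(\map(Y,K;0))$ has $\omega_\sharp b=0$. The inclusion $K\times Y\subset E_\phi$ gives a section $\sigma$ of $\map(Y,E_\phi)\to\map(Y,K)$, namely $\sigma(f)(y)=(f(y),y)$, and $\omega_\sharp\sigma_\sharp b=0$. So $a-\sigma_\sharp b$ comes from a class in $\pi_k(\map(Y,Z))$ based at the inclusion. This class evaluates to $x$, since $i_\sharp$ is injective.

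(b) Let $\rho\colon E_\phi\to Y$ be a left homotopy inverse. The self-map $(k,y)\mapsto(k,\rho(k,y))$ of $K\times Y$ is a homotopy equivalence. Since $\rho$ is defined on $K\times D^{M+1}$, this equivalence carries the two maps
$$(k,s)\mapsto(k,\hat\phi(k,s))\qquad\text{and}\qquad(k,s)\mapsto(k,*)$$
from $K\times S^M$ to homotopic maps. The two maps are therefore homotopic, and $\hat\phi\simeq*$. By the fact about collapse maps, $\phi\simeq*$.
\end{proof}

Now let $A$ be a simply connected finite complex, let $n\geq2$, and put $C=S^n\wedge A$. Suppose that $g\colon C\to\Omega^MY$ is essential, that $\ell g=0$, and that $g$ is zero on homotopy groups. Using the loop multiplication, define
$$\Phi\colon S^n\times C\times A\longrightarrow\Omega^MY,\qquad
\Phi(s,c,a)=g(s\wedge a)\cdot g(c)^{-1}.$$
Put $E=E_\Phi$ and $X'=E_\phi$, where $\phi(s,a)=\Phi(s,*,a)$. The evident projections give fibrations of simply connected finite complexes
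$$\xi_1\colon A\times Z\to E\to S^n\times C,\qquad
\xi_2\colon X'\to E\to C,\qquad
\eta\colon A\times Z\to X'\to S^n .$$
Here $\eta$ is the restriction of $\xi_1$ to $S^n\times*$.

\begin{theorem}\label{thm:first}
The classifying map of $\eta$ has order exactly $\ell$. The fibration $\xi_1$ is Gottlieb trivial, although its classifying map sends $(\iota_n,0)\in\pi_n(S^n\times C)$ to an element of order $\ell$.
\end{theorem}

\begin{proof}
The map $\phi$ is homotopic to $g$ composed with the collapse map, so it is essential. If $\eta$ were trivial, then $A\times Z$, and hence $Y$, would be a homotopy retract of $X'$. This contradicts \thmref{thm:Ephi}(b). On the other hand, pulling $\eta$ back along a map of degree $\ell$ replaces $g$ by $\ell g=0$, and so gives a trivial fibration. This proves the assertions about order.

Write $X=A\times Z$, and write $j$ and $p$ for the maps of $\xi_1$. We show that $p_\sharp$ maps $G_k(E,X;j)$ onto $\pi_k(S^n)\oplus\pi_k(C)$. If $\beta\in\pi_k(C)$, then $g\beta\simeq*$, so $\xi_1$ pulls back trivially along $(0,\beta)$. By \thmref{thm:three}(a), $(0,\beta)$ is in the image. Next consider
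$$\sigma\colon S^n\times A\to S^n\times C\times A,\qquad\sigma(s,a)=(s,\,s\wedge a,\,a).$$
We have $\Phi\sigma\simeq*$, so $\sigma$ is covered by a map $S^n\times A\times Z\to E$ that is an equivalence on fibres. Over $s=*$ this is a self-equivalence of $X$. By (\ref{eq:adjust}), $(\iota_n,0)$ is in the image. Evaluation subgroups are closed under precomposition, so $(\theta,0)$ is in the image for every $\theta\in\pi_k(S^n)$.

Thus $p_\sharp$ is onto in all degrees, and consequently $j_\sharp$ is injective. For exactness in the middle, suppose that $j_\sharp(x_A,x_Z)\in G_k(E,X;j)$. Composing with the projection $E\to A$ shows that $x_A\in G_k(A)$, and so $(x_A,0)\in G_k(X)$. Hence $j_\sharp(0,x_Z)$ lies in $G_k(E,X;j)\subseteq G_k(E,Z;i)$. By \thmref{thm:Ephi}(a), $x_Z\in G_k(Z)$. Therefore $(x_A,x_Z)\in G_k(X)$.
\end{proof}

\begin{theorem}\label{thm:second}
Suppose that $n=3$ and that $g=\gamma q$ is given by \thmref{thm:ghost}. Then the classifying map of $\xi_2$ is zero on homotopy groups, but $GH_3(\xi_2)\otimes\Z_{(\ell)}\neq0$. The fibre of $\xi_2$ satisfies $\Sigma X'\simeq\Sigma(A\times S^3\times Z)$.
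\end{theorem}

\begin{proof}
The pull-back of $\xi_2$ along $\beta\colon S^k\to C$ has total space $E_\psi$, where $\psi(s,t,a)=g(s\wedge a)\cdot g(\beta t)^{-1}$. Since $g\beta\simeq*$, the map $\psi$ is homotopic to one independent of $t$. So the pull-back is trivial, and $h_\sharp=0$.

Regard $S^3$ as the group of unit quaternions, based at $1$. We claim that
\begin{equation}\label{eq:additive}
g(us\wedge a)\simeq g(s\wedge a)\cdot g(u\wedge a)
\end{equation}
as maps of $(u,s,a)\in S^3\times S^3\times A$. Let $\mu,p_1,p_2\colon S^3\times S^3\to S^3$ be the product and the projections. The class $\Sigma^M\mu-\Sigma^Mp_1-\Sigma^Mp_2$ vanishes on $\Sigma^M(S^3\vee S^3)$, so it factors through a map $S^{M+6}\to S^{M+3}$. Since $M\geq5$, this map has the form $\epsilon\wedge1_{S^3}$ with $\epsilon\in\pi_{M+3}(S^M)$. The adjoint of the difference of the two sides of (\ref{eq:additive}) therefore factors through
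$$\hat\gamma\circ(1_{S^M}\wedge q)\circ(\epsilon\wedge1_C)
=\hat\gamma\circ(\epsilon\wedge1_{S^N})\circ(1_{S^{M+3}}\wedge q).$$
Now $N\geq5$, because $C$ is $4$-connected. So $\epsilon\wedge1_{S^N}$ is the $M$-fold suspension of an element of $\pi_{N+3}(S^N)$, and $\hat\gamma$ annihilates it by \thmref{thm:gamma}(a). This proves (\ref{eq:additive}).

Define $\sigma\colon S^3\times S^3\times A\to S^3\times C\times A$ by $\sigma(u,s,a)=(us,\,u\wedge a,\,a)$. By (\ref{eq:additive}), $\Phi\sigma$ is homotopic to $(u,s,a)\mapsto\phi(s,a)$. So $\sigma$ is covered by a map $S^3\times X'\to E$ that is an equivalence on fibres. Over $u=1$ this is a self-equivalence of $X'$. Writing $j$ for the fibre inclusion of $\xi_2$, we obtain from (\ref{eq:adjust}) a class $y\in G_3(E,X';j)$. It projects to $(\iota_3,0,0)$ in $\pi_3(S^3\times C\times A)$, and so defines an element of $GH_3(\xi_2)$.

Suppose that $ky=j_\sharp x$ with $x\in G_3(X')$ and $k$ prime to $\ell$. Then $x$ lies in the evaluation subgroup of the fibre inclusion of $\eta$, and it projects to $k\iota_3$. The image of that subgroup in $\pi_3(S^3)$ also contains $\ell\iota_3$, by Theorems \ref{thm:first} and \ref{thm:three}(a). Hence it contains $\iota_3$, and $\eta$ is trivial by \thmref{thm:split}. This contradicts \thmref{thm:first}. Thus $y$ is non-zero in $GH_3(\xi_2)\otimes\Z_{(\ell)}$.

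Finally, put $K=S^3\times A$. The section makes $K$ a retract of $X'$, so $\Sigma X'\simeq\Sigma K\vee\Sigma(X'/K)$. The quotient $X'/K$ is the mapping cone of a map $K_+\wedge S^M\to K_+\wedge Y$. Since $\phi$ factors up to homotopy through $\gamma$, this map factors up to homotopy through $1\wedge\hat\gamma$. Its suspension is null-homotopic by \thmref{thm:gamma}(c). Hence $\Sigma(X'/K)\simeq\Sigma(K_+\wedge Z)$, and $\Sigma X'\simeq\Sigma(K\times Z)$.
\end{proof}

\section{The Localized Gottlieb Sequence}\label{sec:local}

We return to conditions (i)--(iii) of the Introduction. Every simply connected suspension is rationally a wedge of spheres, so the case $R=\Q$ of the following result contains \cite[Th.4.2]{L-S}.

\begin{theorem}\label{thm:main}
Let $\xi\colon X\to E\to B$ be a fibration of simply connected spaces and let $R\subseteq\Q$ be a subring. Assume that $X$ is finite or that $R=\Z$.
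\begin{itemize}
\item[(a)] If $\Sigma^2X$ or $\Sigma\Omega B$ is $R$-locally a wedge of spheres, then {\em(i)}, {\em(ii)} and {\em(iii)} are equivalent.
\item[(b)] If $X$ is finite and $\Sigma^3X$ is $R$-locally a wedge of spheres, then {\em(ii)} and {\em(iii)} are equivalent, and both follow from {\em(i)}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\xi_R\colon X_R\to E_R\to B_R$ be the localized fibration, with $\xi_\Z=\xi$. If $X$ is finite and $Y$ is simply connected, then each $\map(X,Y;f)$ is nilpotent, with $R$-localization $\map(X_R,Y_R;f_R)$ \cite[Th.II.3.11]{HMR}. We apply this with $Y=X$, $E$ and $B$. It identifies the complex (\ref{eq:G}) for $\xi_R$ with that for $\xi$ tensored with $R$. It does the same for $h_\sharp$. Indeed, $h_\sharp$ is, up to sign, the connecting homomorphism of $\map(X,E)\to\map(X,B)$ restricted to the constant maps $B\subset\map(X,B;0)$. Thus (i)--(iii) are the three conditions of \thmref{thm:coeff} for $\xi_R$ and the set $\cC=\{S^n_R\mid n\geq2\}$ of local spheres.

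(a) If $\Sigma^2X$ is $R$-locally a wedge of spheres, then $S^n_R\wedge X_R\simeq\Sigma^nX_R$ is itself a wedge of members of $\cC$ for $n\geq2$. If $\Sigma\Omega B$ is, we use the fact that every map from a suspension to $B_R$ factors through $\Sigma\Omega B_R$. In either case \thmref{thm:coeff} applies.

(b) We know that each of (i) and (ii) implies (iii). Assume (iii). \thmref{thm:coeff}, applied to $\{S^n_R\mid n\geq3\}$, gives exactness in degrees $n\geq3$. Also $j_\sharp$ is injective on $\pi_2(X)\otimes R$, since $p_\sharp\otimes R$ is onto in degree $3$. It remains to prove exactness in the middle in degree $2$. Let $x\in\pi_2(X)\otimes R$ satisfy $j_\sharp x\in G_2(E,X;j)\otimes R$. By part (a) for the ring $\Q$, the rationalization of $x$ lies in $G_2(X)\otimes\Q$. This group is zero, since a simply connected finite complex has no rational Gottlieb elements of even degree \cite[Th.III]{F-H}. So $x$ is torsion. But $\pi_2(X)\otimes R\cong H_5(\Sigma^3X;R)$ is free, and hence $x=0$.
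\end{proof}

For a simply connected finite complex $A$, let $\cF(A)$ be the class of simply connected finite complexes $X$ such that $\Sigma X\simeq\Sigma(A\times Z)$ for some simply connected finite complex $Z$ with $\Sigma Z$ a wedge of spheres.

\begin{theorem}\label{thm:sharp}
Let $A$ be a simply connected finite complex and let $R\subseteq\Q$ be a subring.
\begin{itemize}
\item[(a)] The implication {\em(ii)} $\Rightarrow$ {\em(i)} holds for all fibrations with fibre in $\cF(A)$ if and only if $\Sigma^2A$ is $R$-locally a wedge of spheres. The same is true of {\em(iii)} $\Rightarrow$ {\em(i)}.
\item[(b)] The implication {\em(i)} $\Rightarrow$ {\em(ii)} holds for all fibrations with fibre in $\cF(A)$ if and only if $\Sigma^3A$ is $R$-locally a wedge of spheres. The same is true of {\em(iii)} $\Rightarrow$ {\em(ii)}.
\end{itemize}
When an implication fails, it fails for a fibration of simply connected finite complexes. In {\em(a)} the fibre may be taken to be a product $A\times Z$ as above.
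\end{theorem}

\begin{proof}
For $X\in\cF(A)$, the space $\Sigma X$ is a wedge of spheres and of suspensions $\Sigma^kA$ with $k\geq1$. So $\Sigma^nX$ is $R$-locally a wedge of spheres whenever $\Sigma^nA$ is. The ``if'' statements now follow from \thmref{thm:main}.

Conversely, let $n=2$ or $3$ and suppose that $C=\Sigma^nA$ is not $R$-locally a wedge of spheres. Then there is a prime $\ell$, not invertible in $R$, at which $C$ is not a wedge of spheres. Take $g\colon C\to\Omega^MY$ from \thmref{thm:ghost}. The suspensions of $Z=Y\vee S^{M+1}$ and of $S^3\times Z$ are wedges of spheres. For $n=2$, \thmref{thm:first} shows that $\xi_1$, with fibre $A\times Z$, satisfies (ii) and (iii) but not (i). For $n=3$, \thmref{thm:second} shows that $\xi_2$ has fibre in $\cF(A)$ and satisfies (i), hence (iii), but not (ii).
\end{proof}

The simply connected finite complexes whose double suspension is $R$-locally a wedge of spheres form a class closed under products. By \thmref{thm:sharp}(a), the equivalence of (i)--(iii) extends to no larger class of simply connected finite fibres that is closed under products. We do not assert that it fails for each individual fibre outside this class. Taking $A=\C P^\ell$, we see that all four implications of \thmref{thm:sharp} fail, for fibres with torsion-free homology, as soon as the prime $\ell$ is not invertible in $R$.

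\begin{corollary}\label{cor:primes}
Let $X$ be an $(r-1)$-connected finite complex of dimension $d$, with $r\geq2$. Suppose that $R$ inverts every prime $\ell\leq(d-r+2)/2$, and every prime at which $H_*(X;\Z)$ has torsion. Then {\em(i)}, {\em(ii)} and {\em(iii)} are equivalent for every fibration with fibre $X$ over a simply connected base.
\end{corollary}

\begin{proof}
It is known that $\Sigma X$ is then $R$-locally a wedge of spheres (cf.\ \cite[Prop.2.4]{Huang}); we recall why. Take a homology decomposition of $\Sigma X_R$, and assume inductively that the stage $C_{k-1}$ is a wedge of local spheres, where $k\leq d+1$. These spheres have dimension at least $r+1$, and $k-1<(r+1)+2\ell-3$ for each prime $\ell$ not invertible in $R$. By the theorems of Hilton and Serre, $\pi_{k-1}(C_{k-1})$ is torsion-free. The attaching maps of the $k$-cells vanish rationally, because the rational Hurewicz map of a suspension is onto. So they vanish. Now apply \thmref{thm:main}(a).
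\end{proof}

For $R=\Z_{(\ell)}$, the corollary covers all simply connected fibres of dimension at most $2\ell-1$ with torsion-free homology. This range cannot be increased by more than $4$.

\begin{example}\label{ex:dim}
For each prime $\ell$ we construct a Gottlieb trivial fibration with $h_\sharp\otimes\Z_{(\ell)}\neq0$, whose fibre has torsion-free homology and dimension $2\ell+4$. Let $A=\C P^\ell$, $C=\Sigma^2A$ and $N=2\ell+2$, and let $q\colon C\to S^N$ collapse onto the top cell. The operation $P^1$ (or $Sq^2$, if $\ell=2$) carries the bottom class of $C$ to the top class. Hence $q_\sharp\pi_N(C)\subseteq\ell\,\pi_N(S^N)$. Put
$$Y=(S^2_a\vee S^2_b)\cup_{\ell^{N+1}[\iota_a,\iota_b]}e^4,\qquad
w=\ad(\iota_a)^{N-1}(\iota_b)\in\pi_{N+1}(Y),$$
where $\ad$ refers to the Whitehead product. Then $\ell^{N+1}w=0$. Let $\gamma\colon S^N\to\Omega Y$ be adjoint to $\ell^Nw$, and set $g=\gamma q$, so that $\ell g=0$.

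For $i>N$ the group $\pi_{i+1}(S^{N+1})$ is finite, and $\ell^N$ annihilates its $\ell$-torsion by the exponent theorems of James \cite{James} and Toda \cite{Toda}. If $\theta\in\pi_i(S^N)$, then $\gamma\theta$ is adjoint to $w\circ(\ell^N\Sigma\theta)$. This class has order prime to $\ell$ and is also annihilated by $\ell$, so it is zero. Thus $g$ is zero on all homotopy groups.

The Adams--Hilton model \cite{A-H} of $\Omega Y$ is the tensor algebra $T(a,b,e)$ with $de=\pm\ell^{N+1}(ab+ba)$. Sending $e$ to zero gives a chain map to $T(a,b)\otimes\Z/\ell^{N+1}$. It carries the Hurewicz image of the adjoint of $w$ to $\pm\ad(a)^{N-1}(b)$, in which the word $a^{N-1}b$ has coefficient $\pm1$. So $\gamma$ is non-zero on $H_N(-;\Z)$. Since $q$ is onto in integral homology, $g$ is essential. Now apply \thmref{thm:first} with $n=2$ and $M=1$. The fibre is $\C P^\ell\times(Y\vee S^2)$, which has dimension $2\ell+4$.
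\end{example}

Our last example shows that the two thresholds in \thmref{thm:sharp} are different.

\begin{example}
Take $R=\Z_{(2)}$ and $A=S^9\cup_{\sigma_9\nu_{16}}e^{20}$, in the notation of \cite{Toda2}. The double suspension of the attaching map is $\sigma_{11}\nu_{18}=[\iota_{11},\iota_{11}]\neq0$, and its triple suspension is therefore zero. So $\Sigma^3A$ is $2$-locally a wedge of spheres, while $\Sigma^2A$ is not. For fibres in $\cF(A)$, vanishing of $h_\sharp\otimes\Z_{(2)}$ always forces $2$-local Gottlieb triviality, but the converse fails.
\end{example}

\end{document}
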